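\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Xx}{{\mathcal X}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\p}{\partial}
\newcommand{\reg}{{\rm reg}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\NI}{\smallskip\noindent}

\begin{document}

\title{Orbifolds, branched manifolds and patching}
\author{Claude}
\date{Autonomous unpublished manuscript}

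\begin{abstract}
McDuff showed that a compact oriented orbifold is resolved by a weighted branched manifold, that any two resolutions are commensurate and cobordant, and that a resolution carries the fundamental class of the orbifold. This note gives a short proof. Existence, commensurability and cobordism are three cases of one construction, which patches local resolutions along closed sets. The fundamental class is obtained from a Mayer--Vietoris argument, with no taming. It lies in \v Cech homology, and an example shows that singular homology is inadequate for general branched manifolds. Every compact oriented orbifold has a resolution for which the two theories agree.
\end{abstract}

\maketitle

\section{Introduction}

Weighted branched manifolds occur as zero sets of multivalued sections, as in the work of Cieliebak--Mundet i Riera--Salamon~\cite{CRS} on the Euler class. McDuff~\cite{M} defined them intrinsically, by means of \'etale groupoids that need not be proper, and proved the following theorem. Propositions~\ref{prop:resol} and~\ref{prop:fclass} give the precise statements.

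\begin{theorem}\label{thm}
Let $Y$ be a compact oriented orbifold, effective or not. There is a resolution $\phi:Z\to Y$ by a branched manifold. Any two resolutions of $Y$ are commensurate and cobordant, and each satisfies $\phi_*[Z]=[Y]$.
\end{theorem}

Two constructions of $Z$ appear in~\cite{M}. The first follows Liu--Tian~\cite{LiuT}. It replaces an atlas by a cover $\{V_I\}$ whose members meet only when their index sets are nested, and finds the branches and weights from an explicit description of the Hausdorff quotient. McDuff later streamlined this in~\cite{M2}, using strict atlases, their reductions, and the zero set construction of McDuff--Wehrheim~\cite{MW}. The second uses a generic multisection of a bundle on which the stabilizers act effectively. Uniqueness and cobordism are proved in~\cite{M} by further constructions, and $[Z]$ is defined by passing to a tame covering and triangulating it.

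Here we use a single construction, Proposition~\ref{prop:patch}. Suppose that resolutions $\Aa_i$ are given over neighborhoods of closed sets $K_i$ whose interiors cover $Y$. Over a point $y$, take the fiber product of those $\Aa_i$ for which $y\in K_i$. The result is a resolution of $Y$. Applied to the charts of an atlas this proves existence. Applied to two resolutions with $K_1=K_2=Y$ it proves commensurability, and applied to two overlapping pieces of $[0,1]\times Y$ it gives a cobordism. The sets $K_i$ may meet in any way, and we never compute the Hausdorff quotient. Instead we check that the local weights agree at generic points, and pass to the remaining points by continuity. No result of~\cite{M} is used.

Several ingredients have precedents. Fiber products of charts are central to~\cite{LiuT,M}, and the case $K_1=K_2=Y$ is the fiber product of~\cite[Lemma~3.15]{M}. Lemma~\ref{le:even} is a version of~\cite[Lemma~3.14]{M}. Parker~\cite[\S3]{Park} builds weighted branched covers of Kuranishi categories as products of local ones, regarded as sheaves of finite probability spaces; this is the construction closest in spirit to ours. The continuity argument is the one behind the transfer for ramified coverings~\cite{Sm}. We characterize $[Z]$ by its restriction to the top stratum, as is usual in Borel--Moore homology. \v Cech homology was used for the branched manifolds of a Kuranishi atlas in~\cite{M3}, and for virtual classes in~\cite{P}.

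The choice of homology theory needs a comment. In~\cite[Prop.~3.25]{M} every compact branched manifold is asserted to have a \emph{singular} fundamental class that is preserved by layered coverings. Example~\ref{ex:wild} shows that this is false in that generality, so we prove the statement in \v Cech homology. Theorem~\ref{thm} loses nothing by this. The identity $\phi_*[Z]=[Y]$ holds in the ordinary homology of $Y$ for every resolution, and by Lemma~\ref{le:lc} we can choose the resolution so that $[Z]$ is itself a singular class.

The plan is as follows. We fix notation in \S\ref{sec:orb}. Branched manifolds and their fundamental classes are treated in \S\ref{sec:br}, and \S\ref{sec:res} contains the patching construction and its consequences.

\section{Groupoids and their orbit spaces}\label{sec:orb}

\subsection{Orbifolds}
Manifolds are smooth, oriented, Hausdorff and second countable. They may have boundary, and local diffeomorphisms preserve both orientation and boundary. The orbifold $Y$ of Theorem~\ref{thm} has no boundary, but we shall also work over $[0,1]\times Y$.

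\begin{defn}
An {\bf sse groupoid} $\Xx$ is a groupoid with finite stabilizers $G_x$, whose objects $X_0$ and morphisms $X_1$ are manifolds and whose structure maps are local diffeomorphisms. It is {\bf nonsingular} if every $G_x$ is trivial, and {\bf ep} if the source and target give a proper map $X_1\to X_0\times X_0$. We write $\pi:X_0\to|X|$ for the open map onto the orbit space, and put $|x|=\pi(x)$, $|U|=\pi(U)$. A {\bf refinement} is a smooth functor that is a local diffeomorphism on objects, an isomorphism on stabilizers and a homeomorphism on orbit spaces. An {\bf orbifold} is a space $Y=|X|$ presented by an ep groupoid, two presentations being equivalent if they have a common refinement.
\end{defn}

We recall the local structure of an ep groupoid; see~\cite[Ch.~5]{MM}. The space $Y$ is locally compact and Hausdorff. Each $x\in X_0$ is the center of arbitrarily small coordinate balls (or half balls) $U$ on which $G=G_x$ acts orthogonally, in such a way that the morphisms with both ends in $U$ are exactly the $g:u\to gu$ for $g\in G$, $u\in U$. We call $(U,G)$ a {\bf uniformizer at $x$}. Thus $|U|=U/G$.

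A point $|u|$ is {\bf smooth} if $G_u$ acts trivially near $u$. The smooth points form an open dense manifold $Y^{sm}$, and their stabilizers have the order $\ka$ of the kernel of the action of $G$ on $U$. This number is locally constant on $Y$. Since the components of $Y$ can be treated separately, we assume that it is constant.

If $Y$ is closed and has dimension $d$, it has a triangulation in which the nonsmooth points form a subcomplex of codimension at least two~\cite{MP}. The sum of the oriented $d$-simplices represents $[Y]$.

\subsection{Hausdorff quotients}
Every space $M$ has a {\bf maximal Hausdorff quotient} $M_H$, obtained by identifying two points when all continuous maps to Hausdorff spaces agree on them. We need to know that its formation is local.

\begin{lemma}\label{le:local}
Let $f:M\to Y$ be continuous, with $Y$ Hausdorff, and let $V\subset Y$ be open. Then the part of $M_H$ over $V$ is $(f^{-1}V)_H$.
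\end{lemma}

\begin{proof}
This part is a Hausdorff quotient of $f^{-1}V$. Let $h:f^{-1}V\to T$ be continuous, with $T$ Hausdorff. Give $(V\times T)\sqcup(Y\setminus V)$ the topology generated by the open subsets of $V\times T$ and the preimages of open subsets of $Y$. This space is Hausdorff, and the map from $M$ that equals $(f,h)$ over $V$ and $f$ elsewhere is continuous. Hence $h$ is constant on the fibers of $M\to M_H$.
\end{proof}

\section{Branched manifolds}\label{sec:br}

\subsection{Branches and regular points}
The definitions in this subsection and the next are those of~\cite[\S3]{M}. For a groupoid $\Bb$ we write $Z=|B|_H$, with projections $\rho:|B|\to Z$ and $\pi_H=\rho\circ\pi$.

\begin{defn}\label{def:wnb}
A {\bf wnb groupoid} is a nonsingular sse groupoid $\Bb$ with a function $\La:Z\to(0,\infty)$, such that $Z$ is covered by open sets $N$ of the following kind. There are finitely many disjoint open sets $U_j\subset\pi_H^{-1}(N)$, the {\bf local branches}, and weights $m_j>0$ satisfying:

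\NI{\bf (Covering)} $\rho^{-1}(N)=\bigcup_j|U_j|$;

\NI{\bf (Local Regularity)} each $\pi_H:U_j\to N$ is a closed embedding;

\NI{\bf (Weighting)} $\La(q)=\sum_{j:\,q\in\pi_H(U_j)}m_j$ for $q\in N$.

\NI We call $(N,U_j,m_j)$ a {\bf local branching structure}. A {\bf branched manifold} is a pair $(Z,\La)$ presented in this way, up to refinements that preserve $\La$. It {\bf has boundary} $\p Z$ if $\p B_0=\pi_H^{-1}(\p Z)$ and the groupoid and its local branching structures restrict to a presentation of $(\p Z,\La)$.
\end{defn}

The first two conditions imply that $Z$ is locally compact, and that $|U_j|$ is an open subset of $|B|$ homeomorphic to $U_j$. A local branching structure restricts to any open subset of $N$. By Local Regularity, shrinking $N$ about a point $q$ removes the branches that miss $q$, and confines each of the others to any given neighborhood of its point over $q$.

Call $q\in Z$ {\bf regular} if $\rho$ is a homeomorphism over some neighborhood of $q$. The regular points form an open set $Z^\reg$, which inherits the structure of an oriented manifold from $|B|$.

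\begin{lemma}\label{le:reg}
If $(N,U_j)$ satisfies Covering and Local Regularity, then the preimage of $Z^\reg$ is dense in each $U_j$. If Weighting also holds, then $\La$ is locally constant on $N\cap Z^\reg$.
\end{lemma}

\begin{proof}
Fix $j$. The frontiers in $U_j$ of the open sets $U_j\cap\pi^{-1}|U_k|$ are nowhere dense. Let $D$ be a compact ball in the interior of $U_j$ that misses them all. Since $D$ is connected, $|D|\cap|U_k|$ is either empty or all of $|D|$, so it is closed in $|U_k|$. Thus $|D|$ is closed in $\rho^{-1}(N)$. It lies in $\rho^{-1}(\pi_H(D))$, a closed subset of $|B|$ contained in $\rho^{-1}(N)$, and so it is closed in $|B|$.

The map $|B|\to D/\p D$ that collapses the complement of $|\Int D|$ is therefore continuous, and must factor through $Z$. Hence each point of the open set $|\Int D|$ is a whole fiber of $\rho$, and $\pi_H(\Int D)\subset Z^\reg$. This proves the first claim. For the second, note that each $\pi_H(U_j)$ meets $N\cap Z^\reg$ in an open and closed set.
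\end{proof}

\subsection{Layered coverings and resolutions}
For a map $\phi$ defined on $Z$, put $\phi_*\La(y)=\sum_{\phi(q)=y}\La(q)$.

\begin{defn}
Let $F$ be a smooth functor on a wnb groupoid $(\Bb,\La)$. Assume that it is a local diffeomorphism on objects and that the induced map $\phi$ of Hausdorff orbit spaces is proper.

\NI$\bullet$ If the target is an ep groupoid, $F$ is a {\bf resolution} when $\phi_*\La=1$ at all smooth points.

\NI$\bullet$ If the target is a wnb groupoid $(\Bb',\La')$, $F$ is a {\bf layered covering} when $|B|\to|B'|$ is onto and $\phi_*\La=\La'$.

\NI Two branched manifolds are {\bf commensurate} if they have a common layered covering. Two closed ones $Z_1,Z_2$ are {\bf cobordant} if $-Z_1\sqcup Z_2$ is the boundary of a compact branched manifold.
\end{defn}

The first two assertions of Theorem~\ref{thm} are contained in the next result, which is proved in \S\ref{ss:proof}.

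\begin{prop}\label{prop:resol}
Let $Y$ be an oriented orbifold.

\NI{\rm (i)} Every ep groupoid presenting $Y$ has a resolution with rational weights.

\NI{\rm (ii)} Any two resolutions of $Y$ have a common layered covering, which is itself a resolution and is compatible with the maps to $Y$.

\NI{\rm (iii)} If $Y$ is compact, they are cobordant by a resolution of $[0,1]\times Y$.
\end{prop}

Let $F:\Aa\to\Xx$ be a resolution, with induced map $\phi:Z\to Y$. A {\bf lift} of $x\in X_0$ is a pair $t=(a,\ga)$ with $a\in A_0$ and $\ga:x\to F(a)$. We put $[t]=\pi_H(a)\in Z$. The lifts form a manifold $\widehat A$, and both $t\mapsto x$ and $t\mapsto a$ are local diffeomorphisms. A morphism $\de:x'\to x$ pulls $t$ back to the lift $t\de=(a,\ga\de)$ of $x'$. For two lifts of the same point we write
$$
(a,\ga)\cong(a',\ga')\quad\text{if }\ga'=F(\al)\ga\text{ for some }\al:a\to a'.
$$
This equivalence relation is preserved by pullback. It is an open condition on pairs of lifts of a common point: $\al$ extends to nearby objects, and two local sections of $\widehat A\to X_0$ that agree at a point agree near it. Since $\Aa$ is nonsingular, $\al$ is unique, and $t\de\cong t$ only if $\de$ is an identity.

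\begin{lemma}\label{le:even}
Let $x\in X_0$. For every sufficiently small uniformizer $(U,G)$ at $x$, there is a finite set $S$ of disjoint sections $\si:U\to\widehat A$, with weights $n_\si>0$ of total $1$, such that the following hold.

\NI{\rm (a)} The $A_0$-component of each $\si$ is a diffeomorphism onto a local branch over $\phi^{-1}|U|$, and for $q\in\phi^{-1}|U|$,
$$
\La(q)=\frac{\ka}{|G|}\sum_{\si:\,q\in[\si(U)]}n_\si .
$$

\NI{\rm (b)} Every lift $t$ of a point $u\in U$ satisfies $t\cong\si(u)$ for some $\si$. If $[t]$ is regular, then
$$
\sum_{\si:\,\si(u)\cong t}n_\si=\La([t])/\ka .
$$
\end{lemma}

\begin{proof}
For $q\in\phi^{-1}(|x|)$ choose a local branching structure $(N_q,U_j,m_j)$ whose branches all pass through $q$. The point of $U_j$ over $q$ is the $A_0$-component of a lift of $x$. Extend this lift to a section $\tau_j=(a_j,\ga_j)$ over a uniformizer $U_j'$ at $x$ that is embedded by $a_j$, and shrink $N_q$ until $U_j\subset a_j(U_j')$ for all $j$. Then $q$ is the only point of $N_q$ over $|x|$. So the compact fiber $\phi^{-1}(|x|)$ is finite, and we may take the $N_q$ disjoint.

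From now on let $j$ run over the branches of all the $N_q$. The proper map $\phi$ is closed, so for small $U$ we have $\phi^{-1}|U|\subset\bigcup N_q$, and also $U\subset U_j'$ and $a_j(U)\subset U_j$. The part of $U_j$ over $|U|$ is then exactly $a_j(U)$. Hence $(\phi^{-1}|U|,a_j(U),m_j)$ is a local branching structure.

Let $S$ consist of the sections
$$
\si_{j,g}(u)=\tau_j(gu)\,g,\qquad g\in G,
$$
with weights $m_j/\ka$. They are disjoint, because the $A_0$-component determines $j$ and $gu$, and the other component then determines $g$. Each branch has $|G|/\ka$ points over a smooth point, so the condition $\phi_*\La=1$ says that the weights have total $1$. Each branch is parametrized by $|G|$ of the sections, which gives (a).

For (b), let $t=(a,\ga)$. If $|a|\in|U_j|$, there are a unique $u'\in U$ and a unique $\al:a\to a_j(u')$. Then $g=\ga_j(u')^{-1}F(\al)\ga$ is the unique element of $G$ with $t\cong\si_{j,g}(u)$. If $|a|\notin|U_j|$ there is no such $g$. So the first claim follows from Covering. The sum in the second is $\sum_{j:\,|a|\in|U_j|}m_j/\ka$, which equals $\La([t])/\ka$ when $|a|$ is the only point of $|A|$ over $[t]$.
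\end{proof}

\subsection{The fundamental class}
Let $H_c^*$ denote \v Cech cohomology with compact supports and real coefficients. We use the following standard facts~\cite{Br}. For a closed subset $C$ of a locally compact Hausdorff space $T$ there is an exact sequence
\begin{equation}\label{eq:les}
H_c^n(T\setminus C)\to H_c^n(T)\to H_c^n(C)\to H_c^{n+1}(T\setminus C),
\end{equation}
natural for proper maps and open inclusions. There is a Mayer--Vietoris sequence for two open sets. For an oriented $d$-manifold without boundary, $H^n_c$ vanishes when $n>d$, and integration identifies $H_c^d$ with a direct sum of copies of $\R$, one for each component.

The \v Cech homology $\check H_d(Z,\p Z;\R)$ of a compact pair is the dual of $H_c^d(Z\setminus\p Z)$. For compact locally contractible spaces, such as $Y$, \v Cech and singular homology agree.

\begin{prop}\label{prop:fclass}
Let $(Z,\La)$ be a compact $d$-dimensional branched manifold with boundary. There is a unique class $[Z]\in\check H_d(Z,\p Z;\R)$ that restricts to $\al\mapsto\int\La\,\al$ on $H_c^d(Z^\reg\setminus\p Z)$. It has the following properties.

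\NI{\rm (i)} If $\La$ is rational, so is $[Z]$.

\NI{\rm (ii)} If $\phi:Z'\to Z$ is a layered covering, then $\phi_*[Z']=[Z]$.

\NI{\rm (iii)} $\p[Z]=[\p Z]$.

\NI{\rm (iv)} If $\phi:Z'\to Y$ is a resolution of a closed orbifold, then $\phi_*[Z']=[Y]$.

\NI{\rm (v)} Suppose that $Z$ is closed, that it admits smooth partitions of unity, and that the nonregular points have measure zero in each branch. Then
$$
\langle[\mu],g_*[Z]\rangle=\int_{Z^\reg}\La\,g^*\mu
$$
for every smooth map $g$ from $Z$ to a manifold and every closed $d$-form $\mu$ on that manifold.
\end{prop}

A map on $Z$ is smooth if its pullback to $B_0$ is. The two hypotheses in (v) are the consequences of tameness that are used in~\cite[\S3.4]{M} to define $\int_Zg^*\mu$, and the right side of (v) is that integral.

\begin{proof}
Put $W=Z\setminus\p Z$ and $R=W\cap Z^\reg$. If $C$ is closed and nowhere dense in a $d$-manifold $U$ without boundary, then $H_c^d(U\setminus C)\to H_c^d(U)$ is onto. So \eqref{eq:les} gives $H_c^n(C)=0$ for $n\ge d$.

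Cover $Z$ by finitely many local branching structures. As the branches are closed in the sets $N$, there is a finite filtration of $Z$ by open sets in which each successive difference is a locally closed subset of a branch. For open $V\subset W$, Lemma~\ref{le:reg} shows that the induced filtration of $V\setminus R$ has differences of the form $C$ just considered. Therefore $H^n_c(V\setminus R)=0$ for $n\ge d$, and \eqref{eq:les} gives
\begin{equation}\label{eq:onto}
H_c^d(V\cap R)\to H_c^d(V)\ \text{ is onto},\qquad H_c^{d+1}(V)=0 .
\end{equation}

Call a functional on $H^d_c(V)$ \emph{fundamental} if it restricts to $\int\La\,\al$ on $H_c^d(V\cap R)$. By \eqref{eq:onto} there is at most one. For $V=N\cap W$ there is one, namely
\begin{equation}\label{eq:loc}
\al\mapsto\sum_jm_j\int_{\Int U_j}\pi_H^*\al .
\end{equation}
Fundamental functionals for $V$ and $V'$ agree on $H_c^d(V\cap V')$ by uniqueness. The exact sequence
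$$
H_c^d(V\cap V')\to H_c^d(V)\oplus H_c^d(V')\to H_c^d(V\cup V')\to0
$$
shows that they define a functional for $V\cup V'$, which is again fundamental. After finitely many steps we obtain $[Z]$.

Statement (i) holds because \eqref{eq:onto} is also valid over $\Q$. For (iii), the last sequence, applied to $\p Z$, shows that $H^{d-1}_c(\p Z)$ is spanned by classes supported in the sets $N\cap\p Z$. On these, (iii) follows from \eqref{eq:loc} and the corresponding formula for each manifold $U_j$.

We prove (ii) and (iv) together. Let $T$ denote $R$ in the first case and $Y^{sm}$ in the second. It suffices to compare the two sides on $H_c^d(T)$. For (ii) this is \eqref{eq:onto}. For (iv) it holds because $Y\setminus Y^{sm}$ is a complex of dimension less than $d$; moreover $[Y]$ restricts to integration over $Y^{sm}$.

Over $T$, the map $\phi$ is an orientation preserving local homeomorphism on each branch of $Z'$. By Lemma~\ref{le:reg} and Baire's theorem, the closed set $\phi(Z'\setminus Z'^{\,\reg})$ is therefore nowhere dense in $T$. Let $T'$ be its complement in $T$, so that $H_c^d(T')\to H_c^d(T)$ is onto. Over $T'$ the map $\phi$ is a proper local homeomorphism of manifolds, that is, a finite covering. Hence
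$$
\langle[Z'],\phi^*\al\rangle=\int(\phi_*\La')\,\al,\qquad \al\in H_c^d(T'),
$$
where $\La'$ is the weighting of $Z'$. Since $\phi_*\La'$ equals $\La$ in (ii) and $1$ in (iv), both statements follow.

For (v), let $\Omega^*$ be the complex of sheaves on $Z$ given by the forms on $B_0$ that are invariant under the morphisms. These sheaves are fine, so the inclusion $\R\to\Omega^0$ induces natural maps $H_c^d(V)\to H^d(\Gamma_c(V,\Omega^*))$. For $V=R$ this is the de Rham isomorphism, and for $V=Z$ it takes $g^*[\mu]$ to $[g^*\mu]$. If $\omega$ is supported in one of the sets $N$, then $\int_R\La\,\omega=\sum m_j\int_{U_j}\omega$. A partition of unity and Stokes' theorem now show that $\int_R\La\,\omega$ is finite for all $\omega$ and vanishes on exact forms. It thus defines a functional on $H_c^d(Z)$. This functional is fundamental, so it equals $[Z]$.
\end{proof}

\section{Constructing resolutions}\label{sec:res}

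\subsection{Patching}
Let $\Xx$ be an ep groupoid and $\{Y_i\}$ a countable, locally finite open cover of $Y=|X|$. Suppose given resolutions $F_i:(\Aa_i,\La_i)\to\Xx|_{Y_i}$, with Hausdorff orbit spaces $Z_i$, and closed subsets $K_i$ of $Y$ such that $K_i\subset Y_i$ and $\bigcup\Int K_i=Y$. For $x\in X_0$ put
$$
I(x)=\{i:|x|\in K_i\}.
$$
This set is finite and nonempty, and $I(x')\subset I(x)$ for $x'$ near $x$. Define a groupoid $\Bb$ as follows.

\NI{\bf (Objects)} An object is a triple $(x,I,t)$, where $x\in X_0$, $I\supset I(x)$ is a finite set of indices, and $t=(t_i)_{i\in I}$ with $t_i\in\widehat A_i$ a lift of $x$.

\NI{\bf (Morphisms)} A morphism $(x,I,t)\to(x',I',t')$ is a morphism $\de:x\to x'$ of $\Xx$ such that $t_i\cong t_i'\de$ for all $i\in I(x)$.

\NI For fixed $I$ the objects form an open subset of the fiber product of the $\widehat A_i$, $i\in I$, over $X_0$. The morphisms form an open subset of $B_0\times_{X_0}X_1\times_{X_0}B_0$, and compose as in $\Xx$. An automorphism satisfies $t_i\cong t_i\de$ for at least one $i$, and so is an identity. Thus $\Bb$ is a nonsingular sse groupoid.

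The functor $F:\Bb\to\Xx$ given by $(x,I,t)\mapsto x$ is a local diffeomorphism on objects, and induces $\phi:Z=|B|_H\to Y$. Over $\Int K_i$ there is also a functor $P_i$ to $\Aa_i$, taking $(x,I,t)$ to the first component of $t_i$. The second component is a natural isomorphism from $F$ to $F_iP_i$. By Lemma~\ref{le:local}, $P_i$ induces a continuous map $p_i:\phi^{-1}(\Int K_i)\to Z_i$.

\begin{prop}\label{prop:patch}
There is a weighting $\La$ that makes $\Bb$ a wnb groupoid, such that:

\NI{\rm (i)} $F$ is a resolution;

\NI{\rm (ii)} over $\Int K_i$, the functor $P_i$ is a layered covering;

\NI{\rm (iii)} over $Y\setminus\bigcup_{j\ne i}K_j$, it is a refinement that preserves the weighting.
\end{prop}

\begin{proof}
{\bf Step 1: The branches.} Fix $x\in X_0$ and let $I=I(x)$. Choose a uniformizer $(U,G)$ at $x$ so small that $|U|$ lies in some $\Int K_k$, that $|U|$ misses $K_i$ for $i\notin I$, and that Lemma~\ref{le:even} provides sets of sections $S_i$ for all $i\in I$. For $\si=(\si_i)\in\prod_{i\in I}S_i$ put
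$$
U_\si=\bigl\{\bigl(u,I,(\si_i(u))\bigr):u\in U\bigr\},\qquad m_\si=\frac{\ka}{|G|}\prod_{i\in I}n_{\si_i}.
$$
The $U_\si$ are disjoint open subsets of $B_0$. By Lemma~\ref{le:even}(b), every object over $|U|$ is isomorphic to a point of one of them. So Covering holds for $N=\phi^{-1}|U|$.

Let $\bar\si:U\to N$ be the map induced by $U\cong U_\si$. It is injective, because $p_k\circ\bar\si=[\si_k]$ is. The composite $\phi\circ\bar\si:U\to U/G$ is closed with finite fibers and $N$ is Hausdorff, so $\bar\si$ is closed. This is Local Regularity. Since the finitely many sets $\bar\si(U)$ cover $N$, we also see that $\phi$ is proper.

\NI{\bf Step 2: Generic weights.} For $q\in N$ define
$$
\La_U(q)=\sum_{\si:\,q\in\bar\si(U)}m_\si .
$$
We must show that this does not depend on the choices in Step~1. Call $y\in|U|$ \emph{generic} if all points over $y$ in $Z$ and in the $Z_i$, $i\in I$, are regular. By Lemma~\ref{le:reg} the generic points are open and dense.

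Let $q=\pi_H(u,I,t)$ lie over a generic point. Since $q$ is regular, it lies in $\bar\si(U)$ exactly when there is a morphism from $(u,I,t)$ to a point of $U_\si$, that is, an element $g\in G$ with
$$
\si_i(gu)\cong t_ig^{-1}\qquad\text{for all }i\in I(u).
$$
This $g$ is unique, because $\bar\si$ is injective and $\Bb$ is nonsingular. For fixed $g$, sum $\prod n_{\si_i}$ over the $\si$ that satisfy this condition. Each $i\in I(u)$ contributes a factor $\La_i([t_i])/\ka$ by Lemma~\ref{le:even}(b), and each other index contributes $1$. Summing over $g$ gives
\begin{equation}\label{eq:gen}
\La_U(q)=\ka\prod_{i\in I(u)}\frac{\La_i([t_i])}{\ka}.
\end{equation}
The right side involves none of the choices.

\NI{\bf Step 3: The remaining weights.} Let $f:Z\to\R$ be continuous. As each $\bar\si$ is injective, for all $u\in U$ we have
\begin{equation}\label{eq:transfer}
|G_u|\sum_{\phi(q)=|u|}\La_U(q)f(q)=\sum_\si m_\si\sum_{g\in G}f\bigl(\bar\si(gu)\bigr).
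\end{equation}
Hence the left side is a continuous function of $|u|$. If $\La_{U'}$ comes from a second set of choices, the two resulting functions agree on a dense subset of $|U|\cap|U'|$ by \eqref{eq:gen}, and so on all of it. Since $Z$ is locally compact and Hausdorff, $f$ can take arbitrary values on a finite fiber of $\phi$. Therefore $\La_U=\La_{U'}$ wherever both are defined, and these functions define a weighting $\La$.

Taking $f=1$ in \eqref{eq:transfer} gives $|G_u|\,\phi_*\La(|u|)=\ka$. This proves (i).

\NI{\bf Step 4: The projections.} Work over $\Int K_i$. The functor $P_i$ is a local diffeomorphism on objects. It is onto, because the lift $(a,{\rm id})$ of $F_i(a)$ can be completed to an object of $\Bb$ by Lemma~\ref{le:even}. The map $p_i$ is proper because $\phi$ is. Since $p_i\circ\bar\si=[\si_i]$ is injective, Lemma~\ref{le:even}(a) gives
$$
(p_i)_*\La(q)=\sum_{\si:\,q\in[\si_i(U)]}m_\si=\frac{\ka}{|G|}\sum_{\si_i:\,q\in[\si_i(U)]}n_{\si_i}=\La_i(q).
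$$
This proves (ii). Over the open set in (iii) we have $I(x)=\{i\}$, so two objects are isomorphic exactly when their images under $P_i$ are. The open surjection of orbit spaces induced by $P_i$ is then a homeomorphism, and (iii) follows from (ii).
\end{proof}

\subsection{Existence and uniqueness}\label{ss:proof}

\begin{proof}[Proof of Proposition~\ref{prop:resol}]
(i) Choose uniformizers $(U_i,G_i)$ whose images $Y_i$ form a locally finite cover of $Y$, and closed sets $K_i\subset Y_i$ whose interiors cover. Let $\Aa_i$ be the manifold $U_i$, with only identity morphisms and with constant weight $\ka/|G_i|$. Its inclusion is a resolution of $\Xx|_{Y_i}$. Now apply Proposition~\ref{prop:patch}(i). The weights $m_\si$ are rational.

(ii) We may assume that both resolutions $\Aa_1,\Aa_2$ map to the same groupoid $\Xx$. Indeed, if $\Xx'\to\Xx$ is a refinement and $\Aa\to\Xx$ a resolution, the weak fiber product $\Aa\times_\Xx\Xx'$ refines $\Aa$ by a functor that is onto on objects~\cite[\S5.4]{MM}. Small local branches of $\Aa$ lift to it, so it presents the same branched manifold and is a resolution of $\Xx'$. Now apply Proposition~\ref{prop:patch}(i),(ii) with $K_1=K_2=Y$.

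(iii) The groupoids $[0,1]\times\Aa_i$ are resolutions of $[0,1]\times\Xx$, with Hausdorff orbit spaces $[0,1]\times Z_i$. Patch them using
$$
K_1=[0,\tfrac23]\times Y,\qquad K_2=[\tfrac13,1]\times Y .
$$
By Proposition~\ref{prop:patch}(iii), the resulting compact branched manifold is $[0,\frac13)\times Z_1$ at one end and $(\frac23,1]\times Z_2$ at the other.
\end{proof}

Together with Proposition~\ref{prop:fclass}(iv), this proves Theorem~\ref{thm}.

\begin{example}
Let $Y$ be a sphere with one cone point of order $k$, covered by a disc with group $\Z/k\Z$ and a disc with trivial group. Let $K_1$ be a closed disc about the cone point. The second chart has no effect, since each point has at most one lift to it. Then $Z$ consists of a disc of weight $1/k$, attached by a map of degree $k$ to the boundary of the disc $Y\setminus\Int K_1$ of weight $1$. This is the resolution of the teardrop in~\cite[Example~2.10]{M}.
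\end{example}

\subsection{Comparison with singular homology}
If a closed branched manifold is locally contractible, then $[Z]$ is a singular class. If it is triangulated with the nonregular points in the $(d-1)$-skeleton, the defining property of $[Z]$ shows that it is the weighted sum of the $d$-simplices, which is the cycle used in~\cite{M}.

\begin{lemma}\label{le:lc}
Every closed oriented orbifold has a locally contractible resolution.
\end{lemma}

\begin{proof}
In the proof of Proposition~\ref{prop:resol}(i), use finitely many charts and let $K_i$ be the image of the ball $\{\|u\|^2\le r_i\}\subset U_i$. The function $\|u\|^2-r_i$ defines a smooth invariant function $f_i$ on the part of $X_0$ over $Y_i$. By Sard's theorem we may choose the $r_i$ so that, at each $x\in X_0$, those $f_i$ that vanish have independent differentials. Being $G_x$-invariant, they are then part of a coordinate system at $x$ in which $G_x$ acts orthogonally. For a small ball $U$ in these coordinates, $I(\lambda u)=I(u)$ when $0<\lambda\le1$.

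The relation $\cong$ on the Hausdorff manifold $\widehat A_i$ is now equality. So a condition $\si_i(u)=\si_i'(gu)g$ holds either for all $u\in U$ or for none. Hence scaling the branches by $\lambda$ defines a continuous self-map of the part of $|B|$ over $|U|$. By Lemma~\ref{le:local}, $\bar\si(u)\mapsto\bar\si(\lambda u)$ is well defined on $N=\phi^{-1}|U|$ for $\lambda>0$, and by continuity also for $\lambda=0$. As $\bigsqcup U_\si\to N$ is a quotient map, this is a deformation retraction of $N$ onto the finite set $\phi^{-1}(|x|)$. The components of such sets $N$ form a basis of contractible open sets.
\end{proof}

Finally we show that Proposition~\ref{prop:fclass}(ii) cannot hold in singular homology, even for a resolution of the circle. The commutator length argument is of a kind familiar from the study of the Hawaiian earring; cf.~\cite{EK}.

\begin{example}\label{ex:wild}
Let $J_n=(\frac1{2n+1},\frac1{2n})\subset S^1=\R/\Z$ for $n\in\N=\{1,2,\dots\}$, and let $h\ge0$ be a continuous function that is positive exactly on $\bigcup J_n$. Let $Z\subset S^1\times\R$ be the union of the graphs of $h$ and $0$. For $P\subset\N$, let $c_P$ be the loop that follows the graph of $h$ over $J_n$ for $n\in P$, and the graph of $0$ elsewhere.

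Take four circles, labelled by $P=\emptyset$, $\N$, odd, even. Glue the circles $P$ and $P'$ over the complement of the closure of $\bigcup_{n\in P\triangle P'}J_n$. This defines a nonsingular sse groupoid $\Bb$. Two points of $|B|$ with the same image under the maps $c_P$ cannot be separated, so $|B|_H=Z$. Give the first two circles weight $\frac14+\varepsilon$ and the others weight $\frac14-\varepsilon$, where $0\le\varepsilon<\frac14$. They are the branches of a wnb groupoid whose function $\La$ does not depend on $\varepsilon$: it equals $\frac12$ over the $J_n$ and $1$ elsewhere.

For each $\varepsilon$, the disjoint union of the four weighted circles is a layered covering of $\Bb$. If all these coverings gave the same singular class in $Z$, then
$$
w=c_\N\,c_\emptyset\,(c_{\rm even}\,c_{\rm odd})^{-1}\in\pi_1(Z)
$$
would vanish in $H_1(Z;\R)$. Some power $w^k$ with $k\ge 1$ would then be a product of $r$ commutators.

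Collapse all of $Z$ except the upper arcs over $J_1,\dots,J_{2n}$ to a point. The quotient has a free fundamental group $\Gamma$ on generators $x_1,y_1,\dots,x_n,y_n$, listed in the order in which $c_\N$ meets them. The image of $w$ is
$$
x_1y_1\cdots x_ny_n\,(x_1\cdots x_n\,y_1\cdots y_n)^{-1}.
$$
Its class in $[\Gamma,\Gamma]/[\Gamma,[\Gamma,\Gamma]]\cong\bigwedge^2\Z^{2n}$ is $\sum_{i<j}y_i\wedge x_j$. This has rank $2(n-1)$, as does its $k$th multiple. A product of $r$ commutators has rank at most $2r$, so we reach a contradiction when $n>r+1$.
\end{example}

\end{document}
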